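\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Ubf}{\mathbf{U}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\Ybf}{\mathbf{Y}}
\newcommand{\bGL}{\mathbf{GL}}
\newcommand{\Oscr}{\mathscr{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
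\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[A short proof of the convergence of orbital integrals]{A short proof of the convergence of orbital integrals on unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that all orbital integrals on a unitary group over a non-archimedean local field of any characteristic converge absolutely, a theorem of W.~Kim and M.~Park. The proof applies to every form of $\GL_n$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$. The \emph{orbital integral} of $f\in C_c^\infty(G)$ at $\gamma\in G$ is the integral of $f$ against an invariant measure on the conjugacy class of $\gamma$. A class that is not closed may meet the support of $f$ in a non-compact set, so convergence requires proof. In characteristic~$0$ it was proved by Deligne and Ranga~Rao \cite{Rao}, who used the Jordan decomposition to pass to unipotent classes.

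In characteristic $p>0$, the Jordan components of $\gamma$ need not be rational over $F$. Unipotent classes were treated, under suitable hypotheses, by McNinch \cite[Theorem~58]{McN} and Lemaire \cite{Lem}. McNinch also treated general classes for large $p$ \cite[Theorem~61]{McN}; for a unitary group in $n$ variables his condition is $p>n$. For inner forms of $\GL_n$ no condition on $p$ is needed, by work of Deligne--Kazhdan--Vign\'eras \cite{DKV} following Howe \cite{Howe} (see also \cite[\S4.8]{Lau}). The corresponding result for unitary groups was obtained recently by Kim and Park \cite{KP}. Our purpose is to give a simpler proof of their theorem.

\begin{thm*}[Theorem~\ref{th:main}]
Let $F$ be a non-archimedean local field of arbitrary characteristic, and let $G$ be the group of $F$-points of a unitary group or, more generally, of any $F$-form of $\bGL_n$. Then $O^G_\gamma(f)$ is absolutely convergent for all $\gamma\in G$ and $f\in C^\infty_c(G)$.
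\end{thm*}

Howe's method rests on a parabolic subgroup defined by kernels of polynomials in $\gamma$. In a unitary group this subgroup can fail to be defined over $F$, even when $n=3$ \cite[\S5]{KP}. Kim and Park therefore reduce to \emph{primary} elements, using semisimple descent and the theorem for $\GL_n$. To such an element they attach a different, $F$-rational parabolic subgroup $P$. They then construct a closed submanifold of $P$ in which the $P$-conjugacy class is open, equip it with a measure, and compare that measure with the invariant one.

We show that \emph{the parabolic subgroup need not be rational}. The invariant measure comes from a differential form, and a differential form can be computed over any finite extension $L/F$, separable or not. Choose $L$ so that the group becomes $\bGL_n$ and $\gamma$ has its eigenvalues in $L$. The conjugacy class then carries the Kirillov--Kostant--Souriau symplectic form $\omega$, and a short matrix calculation gives
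\[
\omega=\sum_{i,j}dv_{ij}\wedge du_{ji}
\]
on a family of Zariski open subsets, where $u$ and $v$ are matrices of regular functions. The part of the class lying in the support of $f$ is covered by finitely many sets on which $u$ and $v$ are \emph{bounded}. After expanding $u$ and $v$ in an $F$-basis of $L$, it remains to integrate finitely many Jacobians of bounded algebraic maps over $F$. Each such integral is at most the degree of the map times the volume of a box.

This argument treats all $\gamma$ at once. It needs no descent, no classification of conjugacy classes or of their centralisers, no dimension formulae, no Galois cohomology and no Bruhat--Tits theory. The unimodularity of centralisers and the theorem for $\GL_n$ are proved along the way.

The individual ingredients have classical sources. The flag in \S\ref{sec:parabolic} is the flag of kernels from the $\GL_n$ argument (see \cite{Howe} and \cite[Lemma~4.8.4]{Lau}), taken over $L$. The formula for $\omega$ is a coordinate version of the familiar relation between coadjoint orbits and twisted cotangent bundles of flag varieties; see \cite[\S1.4]{CG}. Hinich \cite{Hin} and Panyushev \cite{Pan} used the extension of $\omega$ to a resolution to study nilpotent orbit closures, and the link between such regularity properties and $p$-adic integrability in characteristic~$0$ is explained in \cite[\S3.4]{AA}. Bounding a volume by the degrees of coordinate projections is also a standard device; compare \cite[\S3]{Ser81} and \cite{Oes}. Our contribution is to combine these ideas so that all the geometry takes place over $L$, while the integral is taken over $F$.

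\subsection*{Outline of the paper}
In \S\ref{sec:review} we construct the symplectic form and the invariant measure, and in \S\ref{sec:main} we state the theorem. The formula for $\omega$ is proved in \S\ref{sec:parabolic} and the volume estimate in \S\ref{sec:volume}. They are combined in \S\ref{sec:proof}.

\subsection*{Notation and preliminaries}
We write $\norm{\cdot}$ for the normalised absolute value of $F$, and also for its unique extension to a finite extension $L$ of $F$. The valuation ring of $L$ is $\Oscr_L$. Varieties are separated and of finite type over a field, and are denoted by boldface letters. A subscript $L$ on a variety denotes base change.

Let $\Ybf$ be a smooth $F$-variety of pure dimension $r$, so that $\Ybf(F)$ is a second countable analytic $F$-manifold \cite[Part~II, Chap.~III]{SerLie}. A regular $r$-form $\eta$ on $\Ybf_L$ is an $L$-linear combination of regular $r$-forms on $\Ybf$. In analytic coordinates $t_1,\dots,t_r$ on $\Ybf(F)$, it therefore reads $a(t)\,dt_1\wedge\dots\wedge dt_r$ with $a$ continuous and $L$-valued. By the change of variables formula over $F$, the measures $\norm{a(t)}\,dt_1\cdots dt_r$ glue to a Radon measure $\norm{\eta}$ on $\Ybf(F)$. Clearly
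\begin{equation}\label{eq:triangle}
\norm{\eta+\eta'}\leqslant\norm{\eta}+\norm{\eta'}
\quad\text{and}\quad
\norm{c\eta}=\norm{c}\cdot\norm{\eta}\quad\text{for }c\in L.
\end{equation}

A $2$-form $\omega$ on a smooth variety of pure dimension $2m$ has a \emph{Pfaffian} $\Pf(\omega)$, which is a $2m$-form. If $\omega=\sum_{i<j}a_{ij}\,\epsilon_i\wedge\epsilon_j$ in a local basis of $1$-forms, with $(a_{ij})$ alternating, then $\Pf(\omega)=\Pf(a_{ij})\,\epsilon_1\wedge\dots\wedge\epsilon_{2m}$. This is independent of the basis, and it vanishes nowhere if $\omega$ is non-degenerate. For $1$-forms $\alpha_i,\beta_i$ we have, in every characteristic,
\begin{equation}\label{eq:pfaffian}
\Pf\Big(\sum_i\alpha_i\wedge\beta_i\Big)
=\sum_{i_1<\dots<i_m}\alpha_{i_1}\wedge\beta_{i_1}\wedge\dots\wedge\alpha_{i_m}\wedge\beta_{i_m}.
\end{equation}
Indeed, this is a polynomial identity over $\mathbb Z$ in the coefficients of the $\alpha_i$ and $\beta_i$, and over $\mathbb Q$ both sides equal $\frac1{m!}(\sum_i\alpha_i\wedge\beta_i)^m$.

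\section{Unitary groups and their conjugacy classes}\label{sec:review}

By an \emph{$F$-form of $\bGL_n$} we mean an algebraic $F$-group that becomes isomorphic to $\bGL_n$ over a finite extension of $F$. Let us recall why unitary groups are of this kind. Let $E/F$ be a separable quadratic extension, and let $J=\overline J{}^t$ be the Gram matrix of a non-degenerate hermitian space $(V,h)$ of rank $n$ over $E$. The points of its unitary group in an $F$-algebra $R$ are the $g\in\GL_n(E\otimes_FR)$ with $\overline g{}^tJg=J$. If $R$ is an $E$-algebra, then $E\otimes_FR\cong R\times R$, with conjugation exchanging the factors. For $g=(g_1,g_2)$ the equation becomes $g_2^tJg_1=J$ together with its transpose. Hence $g\mapsto g_1$ is an isomorphism onto $\bGL_n$ over $E$.

From now on $\Gbf$ is any $F$-form of $\bGL_n$, and $\gamma$ is any element of $G\coloneqq\Gbf(F)$. We fix a finite extension $L/F$ and an identification $\Gbf_L=\bGL_{n,L}$, and we enlarge $L$ so that \emph{it contains the eigenvalues of $\gamma$}. The extension $L/F$ may be inseparable.

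Let $\Gbf_\gamma$ be the scheme-theoretic centraliser of $\gamma$, and put $G_\gamma\coloneqq\Gbf_\gamma(F)$. The group $\Gbf_{\gamma,L}$ is the open subscheme of invertible elements in the linear space
\[
C_\gamma\coloneqq\{A\in\gl_n(L)\mid A\gamma=\gamma A\}.
\]
Thus $\Gbf_\gamma$ is smooth and $\Lie(\Gbf_{\gamma,L})=C_\gamma$. It follows that the quotient $\Xbf\coloneqq\Gbf_\gamma\backslash\Gbf$ is a smooth irreducible $F$-variety, and that the projection $\pi\colon\Gbf\to\Xbf$ is smooth and surjective \cite[\S6]{Bor}. On $F$-points $\pi$ is a submersion, hence an open map, and its non-empty fibres are the cosets $G_\gamma g$. We may therefore regard $G_\gamma\backslash G$ as an open subset of $\Xbf(F)$.

\begin{constr}\label{constr:omega}
Consider the alternating form
\begin{equation}\label{eq:KKS}
(A,B)\longmapsto\Tr(\gamma[A,B])=\Tr([\gamma,A]B)
\end{equation}
on $\gl_n(L)$. It is invariant under conjugation by $\Gbf_{\gamma,L}$. Its radical is $C_\gamma$, since the trace pairing on $\gl_n(L)$ is perfect in every characteristic. So it induces a non-degenerate form on the tangent space $\gl_n(L)/C_\gamma$ of $\Xbf_L$ at $\pi(1)$, invariant under the stabiliser of that point. By translation it extends to a non-degenerate $\Gbf_L$-invariant regular $2$-form $\omega$ on $\Xbf_L$. In particular $\dim\Xbf$ is even, and we obtain a measure
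\[
\mu\coloneqq\norm{\Pf(\omega)}\quad\text{on }\Xbf(F).
\]
\end{constr}

\begin{lem}\label{lem:measure}
The group $G_\gamma$ is unimodular. For any Haar measures $dg$ on $G$ and $dg_\gamma$ on $G_\gamma$, the quotient measure $\frac{dg}{dg_\gamma}$ is a positive multiple of the restriction of $\mu$ to $G_\gamma\backslash G$.
\end{lem}
\begin{proof}
The form $\Pf(\omega)$ vanishes nowhere and is invariant under $G\subset\Gbf(L)$. Hence $\mu$ restricts to a non-zero $G$-invariant Radon measure on $G_\gamma\backslash G$. Such a measure exists only if the modulus characters of $G$ and $G_\gamma$ agree on $G_\gamma$, and it is then unique up to a scalar \cite[Chap.~VII, \S2, No.~6]{Bou}. As $\Gbf$ is reductive, $G$ is unimodular, and both claims follow.
\end{proof}

\section{Main result}\label{sec:main}

By Lemma~\ref{lem:measure}, the following definition makes sense for every $\gamma\in G$.

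\begin{defn}
Fix Haar measures on $G$ and $G_\gamma$. The \emph{orbital integral} at $\gamma$ of a locally constant compactly supported function $f\colon G\to\mathbb C$ is
\[
O^G_\gamma(f)\coloneqq\int_{G_\gamma\backslash G}f(g^{-1}\gamma g)\,\frac{dg}{dg_\gamma},
\]
whenever the integrand is integrable.
\end{defn}

\begin{thm}\label{th:main}
Let $F$ be a non-archimedean local field of arbitrary characteristic, and let $\Gbf$ be an $F$-form of $\bGL_n$, for instance a unitary group. Then $O^G_\gamma(f)$ is absolutely convergent for all $\gamma\in G$ and $f\in C_c^\infty(G)$.
\end{thm}

The proof is given in \S\ref{sec:proof}. It uses one proposition from each of the next two sections.

\section{Parabolic subgroup attached to an element}\label{sec:parabolic}

In this section we work entirely over $L$. Write the minimal polynomial of $\gamma$ as $\prod_{i=1}^s(T-\lambda_i)$, where the $\lambda_i\in L$ need not be distinct, and set
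\[
W_i\coloneqq\ker\big((\gamma-\lambda_1)\cdots(\gamma-\lambda_i)\big),
\qquad 0=W_0\subset W_1\subset\dots\subset W_s=L^n.
\]
Let $\Pbf\subset\Gbf_L$ be the stabiliser of this flag. A matrix commuting with $\gamma$ preserves each $W_i$, and $\gamma-\lambda_i$ maps $W_i$ into $W_{i-1}$. Thus
\begin{equation}\label{eq:flag}
\Gbf_{\gamma,L}\subset\Pbf,\qquad\text{and}\qquad
\gamma\text{ acts on }W_i/W_{i-1}\text{ as the scalar }\lambda_i.
\end{equation}
After a change of basis in $L^n$, which does not affect $\omega$, we may assume that $\Pbf$ is a group of block upper triangular matrices. Let $\Nbf^-$ be the corresponding group of block lower triangular matrices with identity blocks on the diagonal. Multiplication $\Pbf\times\Nbf^-\to\Gbf_L$ is an open immersion.

\begin{constr}\label{constr:uv}
Fix $k\in\GL_n(L)$. A point $g$ of the open subvariety $\Pbf\Nbf^-k\subset\Gbf_L$ can be written uniquely as
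\[
g=b\,u\,k,\qquad b\in\Pbf,\quad u\in\Nbf^-,
\]
and $b$ and $u$ are regular functions of $g$. Define another matrix of regular functions by
\begin{equation}\label{eq:v}
v\coloneqq u^{-1}b^{-1}\gamma b=k\,(g^{-1}\gamma g)\,k^{-1}u^{-1}.
\end{equation}
Since $\Gbf_{\gamma,L}\subset\Pbf$, left translation by $\Gbf_{\gamma,L}$ preserves $\Pbf\Nbf^-k$ and leaves $u$ and $v$ unchanged. Hence $\Pbf\Nbf^-k=\pi^{-1}(\Ubf_k)$ for an open subvariety $\Ubf_k\subset\Xbf_L$, and the entries $u_{ij}$ and $v_{ij}$ descend to regular functions on $\Ubf_k$.
\end{constr}

\begin{prop}\label{prop:formula}
On $\Ubf_k$ we have $\omega=\sum_{i,j=1}^n dv_{ij}\wedge du_{ji}$.
\end{prop}
\begin{proof}
Since $\pi$ is smooth and surjective, we may check the identity after pulling it back to $\Pbf\Nbf^-k$. Let $\theta\coloneqq dg\cdot g^{-1}$ be the right-invariant Maurer--Cartan form of $\bGL_n$, a matrix of $1$-forms. It satisfies $d\theta=\theta\wedge\theta$, and $(\theta\wedge\theta)(A,B)=[A,B]$ at the identity. Thus the right-invariant $2$-forms $\pi^*\omega$ and $d\Tr(\gamma\theta)$ both equal \eqref{eq:KKS} at the identity, and so
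\[
\pi^*\omega=d\Tr(\gamma\theta).
\]
For $g=buk$ we have $\theta=db\cdot b^{-1}+b\,(du\cdot u^{-1})\,b^{-1}$. Let $b_1,\dots,b_s$ be the diagonal blocks of $b$. Both $\gamma$ and $db\cdot b^{-1}$ are block upper triangular, with diagonal blocks $\lambda_i$ (by \eqref{eq:flag}) and $db_i\cdot b_i^{-1}$ respectively. Therefore
\begin{align*}
\Tr(\gamma\theta)&=\Tr(\gamma\,db\cdot b^{-1})+\Tr(u^{-1}b^{-1}\gamma b\,du)\\
&=\sum_{i=1}^s\lambda_i\,\frac{d(\det b_i)}{\det b_i}+\sum_{i,j=1}^n v_{ij}\,du_{ji}.
\end{align*}
The first sum is a closed form, so applying $d$ gives the proposition.
\end{proof}

\section{A volume estimate}\label{sec:volume}

The next proposition, which involves no groups, allows us to return from $L$ to $F$.

\begin{prop}\label{prop:volume}
Let $\Ybf$ be a smooth $F$-variety of pure dimension $r$, let $L/F$ be a finite extension, and let $\phi_1,\dots,\phi_r$ be regular functions on $\Ybf_L$. If every $\phi_i$ is bounded on a Borel set $S\subset\Ybf(F)$, then
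\[
\int_S\norm{d\phi_1\wedge\dots\wedge d\phi_r}<\infty.
\]
\end{prop}
\begin{proof}
Choose an $F$-basis $(e_j)$ of $L$, and write $\phi_i=\sum_je_j\phi_{i,j}$ with each $\phi_{i,j}$ regular on $\Ybf$. For $y\in\Ybf(F)$, the values $\phi_{i,j}(y)\in F$ are the coordinates of $\phi_i(y)$ in this basis. All norms on the $F$-vector space $L$ are equivalent, so the $\phi_{i,j}$ are bounded on $S$. Moreover,
\[
d\phi_1\wedge\dots\wedge d\phi_r
=\sum_{j_1,\dots,j_r}e_{j_1}\cdots e_{j_r}\,d\phi_{1,j_1}\wedge\dots\wedge d\phi_{r,j_r}.
\]
By \eqref{eq:triangle}, we may therefore assume that $L=F$.

The zero locus of $d\phi_1\wedge\dots\wedge d\phi_r$ contributes nothing to the integral, so we may remove it from $\Ybf$. Then $\phi=(\phi_1,\dots,\phi_r)\colon\Ybf\to\mathbb A^r_F$ is \'etale, hence quasi-finite. By Zariski's main theorem it is an open immersion followed by a finite morphism. In particular there is an integer $D$ such that every fibre of $\phi$ has at most $D$ points.

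By the inverse function theorem \cite[Part~II, Chap.~III, \S9]{SerLie}, the manifold $\Ybf(F)$ is covered by countably many open sets on each of which $\phi$ is an analytic chart. Partition $S$ into countably many Borel sets $S_\nu$, each contained in one of these charts. Let $B\subset F^r$ be a compact set containing $\phi(S)$. A point of $B$ lies in at most $D$ of the sets $\phi(S_\nu)$, whence
\[
\int_S\norm{d\phi_1\wedge\dots\wedge d\phi_r}
=\sum_\nu\vol\big(\phi(S_\nu)\big)\leqslant D\cdot\vol(B)<\infty.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The function $f$ is bounded, and its support $\Omega\subset G$ is compact and open. By Lemma~\ref{lem:measure}, it suffices to prove that $\mu(S)<\infty$, where
\[
S\coloneqq\{G_\gamma g\in G_\gamma\backslash G\mid g^{-1}\gamma g\in\Omega\}\subset\Xbf(F).
\]

The set $\Pbf(L)\Nbf^-(\Oscr_L)$ is an open neighbourhood of $1$ in $\GL_n(L)$, and the flag manifold $\Pbf(L)\backslash\GL_n(L)$ is compact. Hence finitely many translates $\Pbf(L)\Nbf^-(\Oscr_L)k$, with $k\in\GL_n(L)$, cover $\GL_n(L)$. So we may fix $k$ and prove that the open set
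\[
S_k\coloneqq\{G_\gamma g\in S\mid g\in\Pbf(L)\Nbf^-(\Oscr_L)k\}\subset\Xbf(F)\cap\Ubf_k(L)
\]
has finite measure. On $S_k$, the matrix $u$ of Construction~\ref{constr:uv} and its inverse have entries in $\Oscr_L$, while $g^{-1}\gamma g$ stays in the compact set $\Omega\subset\GL_n(L)$. By \eqref{eq:v}, \emph{all entries of $u$ and $v$ are bounded on $S_k$}.

Let $\Ybf\subset\Xbf$ be the complement of the image of $\Xbf_L\smallsetminus\Ubf_k$ under the finite morphism $\Xbf_L\to\Xbf$. It is an open $F$-subvariety with $\Ybf_L\subset\Ubf_k$. The fibre of $\Xbf_L\to\Xbf$ over an $F$-rational point is a single point, so $S_k\subset\Ybf(F)$.

By Proposition~\ref{prop:formula} and \eqref{eq:pfaffian}, the restriction of $\Pf(\omega)$ to $\Ybf_L$ is a finite sum of forms $d\phi_1\wedge\dots\wedge d\phi_r$, where $r=\dim\Xbf$ and each $\phi_i$ is an entry of $u$ or $v$. Proposition~\ref{prop:volume} applies to each of these forms on $S_k$, and \eqref{eq:triangle} gives
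\[
\mu(S_k)=\int_{S_k}\norm{\Pf(\omega)}<\infty.\qedhere
\]
\end{proof}

\begin{rmk}
We never used the invertibility of the matrix $\gamma$. Taking $\gamma\in\Lie(\Gbf)\subset\gl_n(L)$, the same proof shows that all orbital integrals on the Lie algebra of an $F$-form of $\bGL_n$ converge absolutely.
\end{rmk}

\end{document}
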